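# Equilibrium Magnetic Phases from Measurement and Feedback in Binary Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feeding a density measurement back onto a quantum gas changes its interactions, but it also heats the gas. In mean-field simulations of binary condensates the energy drifts, and a disordered paramagnet replaces the easy-plane phase. Here we show that shaping the probe noise removes both problems, and we treat the full many-body dynamics at arbitrary gain. The feedback loop becomes an exact thermal bath that shifts each interaction constant from $u$ to $u+g$. The free energy then obeys a bound valid for all times, and the steady state is unique. Its free energy per atom lies within an explicit, volume-independent distance of equilibrium for the shifted Hamiltonian. At large filling this gives a sharp transition between easy-plane and easy-axis ferromagnets. We also determine what the probe must supply. White shot noise is never exactly thermal, while squeezed light allows either sign of $g$. With uncorrelated backaction and imprecision noise, the gain must be attractive and the loop must lag by at least $\hbar/2k_BT$. We find the extremal filter in closed form.

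## I. Introduction

Cold-atom simulators are valued because their Hamiltonians can be adjusted and their equilibrium states are well defined. Measurement and feedback add further control, since a potential proportional to the measured density acts as an interaction. The price is noise, which can destroy the phase that the interaction was meant to create.

Hurst, Guo, and Spielman [1] applied this idea to a two-component condensate. Their stochastic mean-field simulations showed a transition near $u_2+g_2=0$, where $u_2$ is the spin-dependent interaction and $g_2$ is the gain. An easy-axis ferromagnet formed on the attractive side. On the other side they found a spin-disordered paramagnet in place of the expected easy-plane ferromagnet. The energy grew despite feedback cooling, and part of the phase diagram depended on the initial state.

We construct loops whose steady state is an exact equilibrium state, and we prove that both ferromagnets occur. We use no mean-field, Bogoliubov, or weak-coupling approximation. The essential change from Ref. [1] is that the probe noise depends on frequency. We show that exact equilibrium requires this.

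Earlier work has improved feedback cooling numerically [2], estimated its limits [3], and studied feedback in the Bose-Hubbard model [4]. Wu and Eckardt [5] built a synthetic bath from Markovian feedback. It is exactly thermal for weakly measured free bosons on two or three sites, and approximate for larger or interacting systems. Ivanov *et al.* [6] showed that a filter can reproduce the response of an oscillator bath, but with additional light noise. Squeezed light has improved feedback cooling of one oscillator [7]. Miki *et al.* [8] showed that monitoring and feedback with correlated quantum inputs can reproduce a linear quantum channel, and our squeezed-light construction is an instance of that principle. Our contributions are the sharp criterion for a thermal loop without noise correlations, the many-body bounds, and the resulting phase diagram.

Section II states the results. Section III constructs thermal loops and bounds the free energy, and Sec. IV derives the magnetic phases. Section V discusses limitations. The appendices treat the continuum limit and relaxation.

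## II. Summary of Results

### A. Measurement and feedback model

We set $\hbar=k_B=1$ and $\beta=1/T$. The atoms have a Hamiltonian $H$ on a Hilbert space $\mathcal H$ of finite dimension $\mathcal D$. We monitor commuting observables $O_a$, such as local densities, with independent probes. The index $a$ is dropped where possible.

Each probe is in a stationary, zero-mean Gaussian state, and its quadratures obey $[x(t),p(t')]=i\delta(t-t')$. The dispersive coupling $-Ox(t)$ produces the record $\mathcal M=O+p$. Thus $x$ is the backaction and $p$ is the imprecision.

We apply the potential $V(t)O$ with $V=G*\mathcal M$. The real causal filter $G$ may include a direct term $g^\infty\delta(t)$, and we write $G(\omega)=\int dt\,G(t)e^{i\omega t}$. The light and filter run from the remote past, and the atoms are connected at $t=0$. Their state, averaged over records, is $\rho(t)$.

Once the light has passed the atoms, its quadrature $p$ commutes with all later evolution. Measuring $p$ and feeding it back is therefore equivalent to coupling to the operator itself [9]. In the interaction picture of the probe, the Hamiltonian is

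$$
H+\sum_a\Big[\tfrac12 g_a^\infty O_a^2+O_aB_a(t)\Big],\qquad B=-x+G*p. \tag{1}
$$

The quadratic term arises because feedback follows measurement within each time step:

$$
e^{-ig^\infty Op\,dt}\,e^{iOx\,dt}=e^{iO(x-g^\infty p)dt}\,e^{-ig^\infty O^2dt/2}.
$$

The force $B$ is Gaussian, so it affects the atoms only through $C(t)=\langle B(t)B(0)\rangle$. Its commutator is $[B(t),B(0)]=iG(t)$ for $t>0$, whatever the state of the light. Hence

$$
\tilde C(\omega)=\mathcal N(\omega)+I(\omega),\qquad I=-\operatorname{Im}G, \tag{2}
$$

where $\mathcal N$ is the symmetrized noise spectrum of $B$.

### B. Thermal loops

We call the loop *thermal* at temperature $T>0$ if

$$
\mathcal N(\omega)=I(\omega)\coth(\beta\omega/2)\quad\text{for all }\omega. \tag{3}
$$

Then $B$ has exactly the statistics of an equilibrium oscillator bath with spectral density $I$ [10].

We consider *damping filters*, meaning bounded filters of the form

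$$
G(z)=g^\infty-\frac2\pi\int_0^\infty\frac{\omega I(\omega)\,d\omega}{\omega^2-z^2},\qquad \operatorname{Im}z>0. \tag{4}
$$

Here $I(\omega)/\omega$ is smooth, even, strictly positive, and $O(\omega^{-2})$. The static gain is $g=G(0)=g^\infty-\kappa$, with $\kappa=(2/\pi)\int_0^\infty d\omega\,I/\omega$.

Two examples are central. The first uses the estimator of Ref. [1], defined by $\tau\dot\varepsilon+\varepsilon=\mathcal M$:

$$
V=g\mathcal M+\kappa(\mathcal M-\varepsilon),\qquad G(\omega)=g+\kappa-\frac{\kappa}{1-i\omega\tau}. \tag{5}
$$

Here $\kappa>0$, and $g$ may have either sign. The choice $\kappa=-g$ gives the forcing potential $V=g\varepsilon$ of Ref. [1].

The second example has $g<0$:

$$
G(\omega)=g\,k(\omega)^2,\qquad k(\omega)=\frac{\Gamma(\frac34)\,\Gamma(\frac14-\frac{i\omega}{4\pi T})}{\Gamma(\frac14)\,\Gamma(\frac34-\frac{i\omega}{4\pi T})}. \tag{6}
$$

In the time domain, $k(t)\propto[\sinh(2\pi Tt)]^{-1/2}$ for $t>0$.

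**Theorem 1.** *Fix $T>0$ and a damping filter.*

*(a) The loop is never thermal with a white, shot-noise-limited probe. It is thermal for an explicit squeezed state of the probe.*

*(b) It can be made thermal with uncorrelated $x$ and $p$ if and only if*

$$
I(\omega)\ge|G(\omega)|\tanh(\beta\omega/2)\quad\text{for all }\omega>0. \tag{7}
$$

*(c) Condition (7) forces $g^\infty=0$, $g<0$, and*

$$
\tau_{\rm lag}\equiv\lim_{\omega\to0}\frac{I(\omega)}{|g|\omega}\ge\frac1{2T},\qquad |G(i\nu)|\le|g|\,k(i\nu)^2\quad(\nu>0). \tag{8}
$$

*The filter (6) saturates Eqs. (7) and (8). Its thermal loop can also be realized with coherent light, using a probe with memory kernel $k(t)$.*

### C. Steady state and magnetic phases

Define the effective Hamiltonian and its free-energy functional by

$$
H_{\rm eff}=H+\tfrac12\sum_ag_aO_a^2,\qquad F[\rho]=\operatorname{Tr}\rho H_{\rm eff}-TS(\rho).
$$

Here $S$ is the von Neumann entropy. The minimizer of $F$ is $\rho_{\rm eff}\propto e^{-\beta H_{\rm eff}}$, and $F[\rho]-F[\rho_{\rm eff}]$ is $T$ times the relative entropy of $\rho$ to $\rho_{\rm eff}$.

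**Theorem 2.** *Let every channel have a damping filter and be thermal at the same $T$.*

*(a) For every initial state $\rho_0$ and all $t\ge0$,*

$$
F[\rho(t)]\le F[\rho_0]+\tfrac12\sum_a\kappa_a\operatorname{Tr}\rho_0O_a^2. \tag{9}
$$

*(b) Suppose only multiples of the identity commute with $H$ and all $O_a$. Then for every $\rho_0$,*

$$
\lim_{t\to\infty}\frac1t\int_0^t\|\rho(s)-\rho_*\|_1\,ds=0, \tag{10}
$$

*where $\rho_*$ is the reduced equilibrium state of the atoms coupled to the equivalent bath.*

*(c) Suppose the off-diagonal elements of $H$ are nonpositive in a joint eigenbasis of the $O_a$. With $\nu_m=2\pi mT$ and $f_a=\operatorname{Tr}\rho_{\rm eff}[O_a,[H,O_a]]$,*

$$
F[\rho_*]-F[\rho_{\rm eff}]\le T\sum_af_a\sum_{m\ge1}\frac{G_a(i\nu_m)-g_a}{\nu_m^2}. \tag{11}
$$

We apply this to a binary gas on a periodic lattice of $L^d$ sites, with $L\ge4$ even. Each component $s=\uparrow,\downarrow$ contains $N/2$ atoms, and the filling is $n=N/L^d\ge1$. Up to a constant, the Bose-Hubbard Hamiltonian is

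$$
\begin{aligned}
H&=K+\tfrac12\sum_j\big[u_0n_j^2+u_2(S_j^z)^2\big],\\
K&=J\sum_{\langle jl\rangle,s}(\psi_{js}-\psi_{ls})^\dagger(\psi_{js}-\psi_{ls}),
\end{aligned} \tag{12}
$$

where $J>0$, $n_j=n_{j\uparrow}+n_{j\downarrow}$, and $S^z_j=n_{j\uparrow}-n_{j\downarrow}$.

On every site we monitor $n_j-n$ and $S_j^z$, with filters $G_0$ and $G_2$. Then $H_{\rm eff}$ is Eq. (12) with $u_i$ replaced by $u_i^{\rm eff}=u_i+g_i$, up to a constant. We assume stability: $u_0^{\rm eff}>0$ and $u_0^{\rm eff}+u_2^{\rm eff}>0$.

The axial order, in-plane order, and domain-wall density are measured in $\rho_*$ by

$$
m_z^2=\frac{\sum_j\langle(S_j^z)^2\rangle}{nN},\qquad m_\perp^2=\frac{\langle(S^x)^2+(S^y)^2\rangle}{N^2},\qquad w=\frac{\sum_{\langle jl\rangle}\langle|S^z_j-S^z_l|\rangle}{dN}.
$$

Here $S^{x,y}$ are Pauli operators summed over all atoms.

**Theorem 3.** *With thermal loops, the gas has a unique steady state in the sense of Eq. (10). It satisfies $F[\rho_*]-F[\rho_{\rm eff}]\le N\delta$, where for any damping filters we may take*

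$$
\delta=\frac{dJ(\kappa_0+\kappa_2)}{6T}. \tag{13}
$$

*For the filter (5) we may instead take*

$$
\delta=\frac{2dJ(\kappa_0+\kappa_2)\tau}{\pi}\Big[1+\ln\Big(1+\frac1{2\pi T\tau}\Big)\Big]. \tag{14}
$$

*Define*

$$
\Delta=\delta+\frac{2T}n\Big[1+\ln\Big(1+\frac n2\Big)\Big]+\frac{u_0^{\rm eff}+|u_2^{\rm eff}|}2,\qquad\Delta'=\Delta+\frac{4J}L.
$$

*If $u_2^{\rm eff}>0$, then*

$$
m_z^2\le\frac{2\Delta}{n\,u_2^{\rm eff}},\qquad m_\perp^2\ge1-\frac{\Delta L^2}{2J}. \tag{15}
$$

*If $u_2^{\rm eff}<0$, then*

$$
m_z^2\ge1-\frac{2\Delta'}{n|u_2^{\rm eff}|},\qquad w^2\le\frac{8\Delta'}{dJ}+\frac{16}n. \tag{16}
$$

The condensate regime is $n\to\infty$ with $J$, $T$, $\tau$, $nu_i$, $ng_i$, and $n\kappa_i$ fixed. There $\Delta=O(n^{-1}\ln n)$, uniformly in $L$. For large $n$ and $L$, the axial order therefore jumps from zero to saturation at $u_2+g_2=0$. The attractive side consists of large polarized domains. On the repulsive side, the gas is an easy-plane ferromagnet whenever $L^2\ll J/\Delta$.

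## III. Feedback Cooling

### A. Squeezed probes

We first prove Theorem 1(a). Write $x=\sqrt P(a+a^\dagger)$ and $p=(a-a^\dagger)/(2i\sqrt P)$, with $P$ constant. The shot-noise-limited probe has $a(t)$ in its vacuum and gives

$$
\mathcal N_0=P+\frac{|G|^2}{4P}\ge P.
$$

The right side of Eq. (3) vanishes as $\omega\to\infty$, so this probe is never thermal.

For $\omega>0$, Eq. (1) gives

$$
B(\omega)=A_+a(\omega)+A_-a^\dagger(-\omega),\qquad A_\pm=-\sqrt P\pm\frac{G}{2i\sqrt P}.
$$

These coefficients satisfy $|A_\pm|^2=\mathcal N_0\pm I$. After absorbing their phases into $a(\pm\omega)$, we can write $A_+=\sqrt{2I}\cosh r_0$ and $A_-=\sqrt{2I}\sinh r_0$.

Now squeeze each sideband pair, setting $a(\pm\omega)=c(\pm\omega)\cosh r-c^\dagger(\mp\omega)\sinh r$ with $c$ in its vacuum. Then

$$
\begin{aligned}
B(\omega)&=\sqrt{2I}\,\big[c(\omega)\cosh(r_0-r)+c^\dagger(-\omega)\sinh(r_0-r)\big],\\
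\mathcal N&=I\cosh(2r_0-2r).
\end{aligned} \tag{17}
$$

Equation (3) holds for

$$
r(\omega)=r_0(\omega)-\operatorname{artanh}e^{-\beta\omega/2}. \tag{18}
$$

This proves part (a).

The repulsive forcing potential $V=g\varepsilon$ with $g>0$ is not a damping filter, since it has $I(\omega)<0$ for $\omega>0$. By Eq. (2), it favors excitation over decay at every frequency, for every probe state. This suggests, although it does not prove, that the paramagnet of Ref. [1] is a heating effect. The direct term in Eq. (5) supplies repulsion while keeping $I>0$.

### B. Uncorrelated noise and the extremal filter

Let $x$ and $p$ be uncorrelated, with spectra $P(\omega)$ and $Q(\omega)$. The uncertainty relation $PQ\ge1/4$ gives

$$
\mathcal N=P+|G|^2Q\ge|G|.
$$

The Markovian form of this bound is known from classical-channel models of gravity [11]. Taking $Q=1/(4P)$ and varying $P(\omega)$ attains every $\mathcal N\ge|G|$. Comparison with Eq. (3) proves Theorem 1(b).

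For part (c), Eq. (7) makes $G$ square integrable at infinity. So is $G-g^\infty$, by Eq. (4). Hence $g^\infty=0$ and $g=-\kappa<0$. The limit $\omega\to0$ of Eq. (7) gives the bound on $\tau_{\rm lag}$.

Next write $-G(\omega)=|G|e^{i\theta(\omega)}$, with $0<\theta<\pi$ for $\omega>0$. Equation (7) implies

$$
\theta(\omega)\ge\theta_T(\omega)\equiv\arcsin\tanh(\beta\omega/2).
$$

As a function of $z^2$, $-G$ maps the upper half-plane into itself and is positive on the negative axis. Its logarithm therefore has a Herglotz representation with density $\theta/\pi$. Subtracting the value at zero gives

$$
\ln\frac{G(i\nu)}{g}=-\frac2\pi\int_0^\infty\frac{\nu^2\,\theta(\omega)\,d\omega}{\omega(\omega^2+\nu^2)}. \tag{19}
$$

Thus $|G(i\nu)|$ is largest when $\theta=\theta_T$. It remains to show that the filter (6) has this phase.

Put $y=\omega/4\pi T$. The reflection formula gives

$$
\Gamma(\tfrac14-iy)\,\Gamma(\tfrac34+iy)=\frac{\sqrt2\,\pi}{\cosh\pi y-i\sinh\pi y}.
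$$

It follows that $\arg k=\arctan\tanh(\beta\omega/4)$, and so $2\arg k=\theta_T$. Moreover, $k^2$ is analytic and nonzero for $\operatorname{Im}z>-\pi T$, and it decays as $1/|z|$ by Stirling's formula. It therefore has the form (4) and saturates Eqs. (7) and (8). The substitution $v=e^{-4\pi Tt}$ turns the Fourier transform of $[\sinh(2\pi Tt)]^{-1/2}$ into a beta function, which confirms the stated kernel.

To avoid squeezing, use a probe with memory, as in Ref. [12]. Let the light detected at time $s$ interact with the atoms at earlier times $t$, through

$$
-\sqrt{|g|}\,O\int_t^\infty ds\,k(s-t)\,x_0(s).
$$

Here $x_0$ and $p_0$ are vacuum quadratures with spectra $1/2$. The record is $p_0+\sqrt{|g|}\,k*O$. Filtering it with $-\sqrt{|g|}\,k$ gives the force

$$
B(t)=-\sqrt{|g|}\Big[\int_t^\infty ds\,k(s-t)x_0(s)+\int_{-\infty}^tds\,k(t-s)p_0(s)\Big].
$$

Its response is $gk^2$ and its noise is $\mathcal N=|g||k|^2=|G|$. Since $I=|G|\tanh(\beta\omega/2)$, Eq. (3) holds. This completes Theorem 1.

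### C. Free-energy balance

By Appendix A, it suffices to prove Eqs. (9) and (11) for finitely many oscillators $b_{aq}$, with

$$
I_a(\omega)=\pi\sum_q\lambda_{aq}^2\,\delta(\omega-\omega_{aq}).
$$

Completing the square in the total Hamiltonian gives

$$
H_{\rm tot}=H_{\rm eff}+H_{\rm d},\qquad H_{\rm d}=\sum_{a,q}\omega_{aq}\Big(b_{aq}+\frac{\lambda_{aq}O_a}{\omega_{aq}}\Big)^\dagger\Big(b_{aq}+\frac{\lambda_{aq}O_a}{\omega_{aq}}\Big).
$$

In each joint eigenspace of the $O_a$, the operator $H_{\rm d}$ is a displaced free bath. Hence $\operatorname{Tr}_Be^{-\beta H_{\rm d}}=Z_B\mathbb 1$, where $Z_B=e^{-\beta F_B}$ is the free partition function.

Let $\varrho$ be any joint state of finite energy, with atomic marginal $\rho$. Relative entropy decreases under a partial trace. Applying this to $\varrho$ and $e^{-\beta H_{\rm d}}/Z_B$ gives

$$
\beta\langle H_{\rm d}\rangle+\ln Z_B-S(\varrho)\ge-S(\rho).
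$$

Therefore

$$
F[\rho]+F_B\le\operatorname{Tr}\varrho H_{\rm tot}-TS(\varrho). \tag{20}
$$

This is a version of the entropy balance of Ref. [13].

The right side of Eq. (20) is conserved in time. Initially it equals $F[\rho_0]+F_B+\frac12\sum_a\kappa_a\operatorname{Tr}\rho_0O_a^2$, which proves Theorem 2(a).

The second moments in Eq. (9) can be reduced to variances. To do so, subtract $s_a=\operatorname{Tr}\rho_0O_a$ from each observable and add the static potential $g_as_aO_a$. This changes $H_{\rm eff}$ only by a constant. Equation (9) also covers coarse-grained densities, so modes below the imaging resolution cannot cause runaway heating.

### D. Distance from the effective Gibbs state

Theorem 2(b) is proved in Appendix B. For part (c), apply Eq. (20) to the joint Gibbs state, whose partition function is $Z_{\rm tot}$:

$$
F[\rho_*]\le-T\ln(Z_{\rm tot}/Z_B).
$$

The sign condition on $H$ makes the path expansion of $Z_{\rm eff}=\operatorname{Tr}e^{-\beta H_{\rm eff}}$ a positive measure on periodic imaginary-time paths. Let $\mathbb E$ be its normalized average. Integrating out the oscillators [10] gives

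$$
\frac{Z_{\rm tot}}{Z_B}=Z_{\rm eff}\,\mathbb E\,e^{-\mathcal A},\qquad\mathcal A=\beta\sum_a\sum_{m\ge1}\big[G_a(i\nu_m)-g_a\big]\,|O_{a,m}|^2,
$$

where $O_{a,m}=T\int_0^\beta ds\,O_a(s)e^{i\nu_ms}$. The zero-frequency term cancels because $H_{\rm eff}$ already contains the static gain. By Eq. (4), each bracket lies between $0$ and $\kappa_a$.

Jensen's inequality, used as in Feynman's polaron bound [14], now gives

$$
F[\rho_*]-F[\rho_{\rm eff}]\le T\,\mathbb E\mathcal A.
$$

Let $E_i$ and $p_i$ be the energies and Gibbs weights of $H_{\rm eff}$. The spectral representation yields

$$
\beta\,\mathbb E|O_{a,m}|^2=\sum_{i,l}\frac{(p_i-p_l)(E_l-E_i)\,|\langle i|O_a|l\rangle|^2}{(E_l-E_i)^2+\nu_m^2}\le\frac{f_a}{\nu_m^2}.
$$

The last step holds because the numerators are nonnegative and sum to $f_a$. This proves Eq. (11).

### E. Finite squeezing and detection efficiency

The squeezing in Eq. (18) is unbounded as $\omega\to\infty$. Suppose instead that $r\le r_{\max}$ and that the detector has efficiency $\eta$. Choose $P=G_{\max}/2$, where $G_{\max}=\sup|G|$, so that $\mathcal N_0\le G_{\max}$.

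Where the cap is active, Eq. (17) gives $\mathcal N\le\mathcal N_0e^{-2r_{\max}}+I/2$. Inefficient detection adds $(1-\eta)|G|^2/(4\eta P)$. The noise therefore exceeds its thermal value by at most

$$
\epsilon=G_{\max}\Big[e^{-2r_{\max}}+\frac{1-\eta}{2\eta}\Big].
$$

Add independent classical noise so that the excess equals the constant $\epsilon$, taking the largest value over channels. The loop is then a thermal bath plus the dephasing term $-\frac\epsilon2\sum_a[O_a,[O_a,\varrho]]$. Dephasing cannot lower the total entropy, and it changes the total energy at the rate $\frac\epsilon2\sum_a\langle[O_a,[H,O_a]]\rangle$. Equation (9) thus survives with the additional term

$$
\frac{\epsilon t}2\,\Big\|\sum_a[O_a,[H,O_a]]\Big\|. \tag{21}
$$

For a fixed system, finite resources also approximate the steady state. By Eq. (10) and linearity, there is a time $t_0$ for which the averaged error is below any chosen tolerance for all $\rho_0$. Dephasing adds at most $2\epsilon t_0\sum_a\|O_a\|^2$ to this error. Restarting with fresh light and a fresh filter every $t_0$ maintains that averaged accuracy indefinitely.

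## IV. Magnetic Phases of the Binary Gas

### A. Free energy

We now prove Theorem 3. The monitored observables distinguish all Fock states, so any operator commuting with them is diagonal. Hopping connects all Fock states with the given atom numbers, so a diagonal operator commuting with $H$ is constant. Hopping also has nonpositive matrix elements. All parts of Theorem 2 therefore apply.

For either $O_j=n_j-n$ or $O_j=S_j^z$,

$$
\sum_j[O_j,[H,O_j]]=2J\sum_{\langle jl\rangle,s}\big(\psi_{js}^\dagger\psi_{ls}+{\rm h.c.}\big).
$$

This operator has norm at most $4dJN$.

Using $G(i\nu)-g\le\kappa$ and $\sum_{m\ge1}\nu_m^{-2}=1/(24T^2)$ in Eq. (11) gives Eq. (13). For the filter (5), $G(i\nu)-g=\kappa\nu\tau/(1+\nu\tau)$. Equation (14) then follows from

$$
\sum_{m\ge1}\frac1{m(1+ym)}\le1+\ln(1+1/y),\qquad y=2\pi T\tau.
$$

These bounds hold at every filling. For any observable $Y$, let $F_\lambda$ be the equilibrium free energy of $H_{\rm eff}+\lambda Y$. The Gibbs variational principle gives

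$$
\lambda\operatorname{Tr}\rho_*Y\ge F_\lambda-F_0-N\delta\quad\text{for all real }\lambda.
$$

Take the thermodynamic limit, and then $\tau\to0$ in Eq. (14). Every extensive observable approaches its equilibrium value per atom, provided the limiting free energy is differentiable at $\lambda=0$. In this sense feedback reproduces a true change of the interaction constants, including in strongly correlated regimes.

To pass from free energy to energy, count Fock states:

$$
\ln\mathcal D\le2\ln\binom{N/2+L^d}{L^d}\le\frac{2N}n\Big[1+\ln\Big(1+\frac n2\Big)\Big].
$$

If $E_0$ is the ground-state energy of $H_{\rm eff}$, then $F[\rho_{\rm eff}]\le E_0$, and hence

$$
\operatorname{Tr}\rho_*H_{\rm eff}\le E_0+N\delta+T\ln\mathcal D. \tag{22}
$$

The same count applies to Eq. (9). For an initially uniform condensate, $\langle O_a^2\rangle\le n$. Its energy gain per atom is therefore at most $(\kappa_0+\kappa_2)/2+T(\ln\mathcal D)/N$ for all time. In the condensate regime this is $O(n^{-1}\ln n)$.

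### B. Easy-plane phase

For $u_2^{\rm eff}>0$, we drop a constant and write $H_{\rm eff}$ as a sum of nonnegative terms:

$$
H_{\rm eff}=K+\tfrac12\sum_j\big[u_0^{\rm eff}(n_j-n)^2+u_2^{\rm eff}(S_j^z)^2\big].
$$

Condensing both components in the uniform orbital gives $\langle K\rangle=0$ and on-site variances at most $n$. Thus $E_0\le N(u_0^{\rm eff}+u_2^{\rm eff})/2$, and Eq. (22) gives $\langle H_{\rm eff}\rangle\le N\Delta$. The first bound in Eq. (15) follows.

Let $N_{\rm ex}$ count the atoms outside the uniform orbital. The single-particle gap is $4J\sin^2(\pi/L)\ge16J/L^2$, so

$$
\frac{\langle N_{\rm ex}\rangle}N\le\frac{\Delta L^2}{16J}. \tag{23}
$$

For bosons, exchanging the spins of atoms $i$ and $l$ is equivalent to exchanging their orbitals. The orbital exchange operator satisfies $\Pi_{il}\ge1-2q_i-2q_l$, where $q_i$ projects atom $i$ out of the uniform orbital. Since the total $S^z$ vanishes,

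$$
(S^x)^2+(S^y)^2=N(4-N)+4\sum_{i<l}\Pi_{il}\ge N^2-8NN_{\rm ex}.
$$

Together with Eq. (23), this proves the second bound in Eq. (15).

### C. Easy-axis phase

For $u_2^{\rm eff}<0$, a different constant gives another sum of nonnegative terms:

$$
H_{\rm eff}=K+\tfrac12\sum_j\Big\{(u_0^{\rm eff}+u_2^{\rm eff})(n_j-n)^2+|u_2^{\rm eff}|\big[n_j^2-(S_j^z)^2\big]\Big\}.
$$

As a trial state, condense the two components uniformly in opposite halves of the lattice. The last term vanishes, and the density variance is at most $n$. Each of the $2L^{d-1}$ interface bonds costs $2nJ$.

Equation (22) therefore gives $\langle H_{\rm eff}\rangle\le N\Delta'$. Since $\sum_jn_j^2\ge nN$, the first bound in Eq. (16) follows.

To bound the domain-wall density, put $y_{js}=(n_{js}+\frac12)^{1/2}$. A symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its row sums. For one bond and one component, this gives

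$$
\psi_j^\dagger\psi_l+{\rm h.c.}\le\sqrt{(n_j+1)n_l}+\sqrt{n_j(n_l+1)}\le2y_jy_l.
$$

Summing over bonds and components,

$$
\sum\langle(y_{js}-y_{ls})^2\rangle\le\frac{N\Delta'}J+\frac{2dN}n,\qquad\sum\langle(y_{js}+y_{ls})^2\rangle\le8dN.
$$

Finally, $|S^z_j-S^z_l|\le\sum_s|y_{js}-y_{ls}|\,(y_{js}+y_{ls})$. The Cauchy-Schwarz inequality gives the second bound in Eq. (16) and completes the proof.

## V. Outlook

Measurement and feedback can change the interactions of a quantum gas while holding it in equilibrium. For a binary gas this yields both ferromagnetic phases, a bound on heating for all times, and a steady state independent of the preparation. When both gains are attractive, the filter (6) achieves this without nonclassical light.

The exact statements concern a lattice gas with ideal detection and a probe shaped at all frequencies. We have not designed the optics for such a probe. With imperfections, our volume-independent bound (21) grows linearly in time, and a corresponding steady-state bound remains open. We also obtain no relaxation rate, so long-lived hysteresis is not excluded.

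## Appendix A: Continuum Limit

Consider a Dyson expansion in $\sum_aO_aB_a$ along a finite contour in real or imaginary time. By Wick's theorem, the term of order $2m$ contains $(2m-1)!!$ pairings. Time ordering supplies a factor $1/(2m)!$. The term is therefore bounded by a constant times $c^m/m!$, where $c$ is proportional to $\sum_a\|O_a\|^2\iint|C_a|$. Each such series converges and depends continuously on its contractions in $L^1$. Ref. [15] gives related estimates.

For a thermal loop, $\tilde C=2I/(1-e^{-\beta\omega})$ is bounded and $O(1/|\omega|)$. Imposing a cutoff $|\omega|<\Lambda$ thus gives real-time contractions that converge in $L^2$, and hence locally in $L^1$.

The imaginary-time contraction is

$$
C(-is)=\int_0^\infty\frac{d\omega}\pi\,I(\omega)\,\frac{\cosh[\omega(\beta/2-s)]}{\sinh(\beta\omega/2)}.
$$

Its integral over $0<s<\beta$ is $\kappa$, so its cutoff versions converge monotonically in $L^1$. At fixed $\Lambda$, Riemann sums over $\omega$ converge uniformly on bounded real-time intervals and on $0\le s\le\beta$.

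There is consequently a sequence of finite oscillator baths whose reduced dynamics converges to $\rho(t)$. Their reduced Gibbs states converge as well, and the limit defines $\rho_*$. The constants $\kappa$ and $G(i\nu_m)$ also converge. Equations (9) and (11) pass to the limit by continuity of $F$ and dominated convergence.

## Appendix B: Relaxation to the Steady State

The return-to-equilibrium theorems of Refs. [16, 17] assume weak coupling or weak tunneling. Our coupling function is also not square integrable. We therefore prove Eq. (10) directly.

### 1. Dynamics and equilibrium state

Represent the force on a Fock space with vacuum $\Omega$:

$$
B_a(t)=\int_{-\infty}^\infty\frac{d\omega}{\sqrt{2\pi}}\sqrt{\tilde C_a(\omega)}\,c_a(\omega)e^{-i\omega t}+{\rm h.c.}
$$

The smeared fields generate the Araki-Woods algebra $\mathfrak R$. It is a factor, and $\Omega$ is cyclic and separating for it [18]. Let $\mathfrak M=\mathcal B(\mathcal H)\otimes\mathfrak R$, and let $\alpha_t^0$ be the evolution without the terms $O_aB_a$.

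Let $U_\Lambda(t)\in\mathfrak M$ be the interaction-picture propagator with cutoff $\Lambda$. The overlaps of the vectors $U_\Lambda(t)(\xi\otimes\Omega)$ for different cutoffs are Dyson series. By Appendix A these vectors converge, and the same holds for the adjoints. Since $\Omega$ is separating, $U_\Lambda(t)$ converges strongly to a unitary $U(t)\in\mathfrak M$. The full dynamics is $\alpha_t(X)=U(t)^\dagger\alpha^0_t(X)U(t)$.

Let $\Omega_0$ and $L_0$ be the equilibrium vector and Liouvillean of the uncoupled system, and let $V_\Lambda$ be the cutoff coupling. At every coupling strength, the vector

$$
\Omega_\Lambda=e^{-\beta(L_0+V_\Lambda)/2}\,\Omega_0
$$

exists and defines an equilibrium (KMS) state of the cutoff dynamics [16, 19].

The overlaps $\langle\Omega_\Lambda,\Omega_{\Lambda'}\rangle$ are imaginary-time Dyson series, so $\Omega_\Lambda$ converges in norm. The limit is nonzero, because Jensen's inequality gives $\langle\Omega_0,\Omega_\Lambda\rangle\ge1$. It defines a normal state $\varphi_*$ whose atomic marginal is $\rho_*$.

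The KMS identity, smeared in time, passes to the limit by dominated convergence. A normal KMS state is invariant, and on a factor it is faithful [20]. Thus $\varphi_*$ has both properties.

### 2. Distant pulses

For $f\in C_c^\infty(\mathbb R)$ in each channel, let $W(f)$ be the Fock displacement operator. The automorphism $\gamma_f(X)=W(f)^\dagger XW(f)$ of $\mathfrak M$ shifts $B_a(s)$ by a real Schwartz function $\sigma_a(s)$. Since $\tilde C_a$ is smooth and positive, every real pulse with Fourier transform in $C_c^\infty$ arises this way. Write $f_t=e^{i\omega t}f$ for the pulse delayed by $t$.

We claim that for every $X\in\mathfrak M$,

$$
\gamma_{f_t}(X)\to X\quad\text{strongly as }|t|\to\infty. \tag{B1}
$$

This is immediate for finite sums of atomic operators times exponentials of smeared fields, because each term acquires a phase tending to one.

By Kaplansky's density theorem, a general $X$ differs from such sums by uniformly bounded operators $Y$ that tend strongly to zero. Given $\zeta>0$, approximate $W(f)\Omega$ within $\zeta$ by $R\Omega$, with $R$ in the commutant of $\mathfrak R$. Time translations preserve $\Omega$ and that commutant. Hence, for unit $\xi\in\mathcal H$ and all $t$,

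$$
\|\gamma_{f_t}(Y)(\xi\otimes\Omega)\|\le\|R\|\,\|Y(\xi\otimes\Omega)\|+\zeta\|Y\|.
$$

This uniform estimate and the separating property prove Eq. (B1).

### 3. Absence of undamped observables

Suppose $X\ne0$ satisfies $\alpha_t(X)=e^{i\nu t}X$. Shifting $B$ adds a classical drive, so $\gamma_f(U(t))=U(t)v_t$, where

$$
i\dot v_t=\sum_a\sigma_a(t)\,\alpha_t(O_a)\,v_t,\qquad v_0=1.
$$

Applying $\gamma_f$ to $\alpha_t(X)$ gives

$$
\gamma_f(X)=v_t^\dagger\big[X+e^{-i\nu t}\alpha_t(Y_t)\big]v_t,\qquad Y_t=\gamma_{f_{-t}}(X)-X.
$$

By invariance and Eq. (B1),

$$
\varphi_*\big(\alpha_t(Y_t^\dagger Y_t)\big)=\varphi_*(Y_t^\dagger Y_t)\to0.
$$

Because $\varphi_*$ is faithful and the $Y_t$ are bounded, $\alpha_t(Y_t)\to0$ strongly. The pulse is integrable, so $v_t$ has norm limits $v_\pm$ as $t\to\pm\infty$. Therefore

$$
\gamma_f(X)=v_+^\dagger Xv_+=v_-^\dagger Xv_-. \tag{B2}
$$

Thus $X$ commutes with $v_+v_-^\dagger$. Replacing $f$ by $\lambda f$ and differentiating at $\lambda=0$ shows that $X$ commutes with $\sum_a\int ds\,\sigma_a(s)\alpha_s(O_a)$. The available pulses are dense in $L^1$, so $X$ commutes with every $\alpha_s(O_a)$, and hence with $v_\pm$.

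Equation (B2) now says that $X$ commutes with every $W(f)$. These operators act irreducibly on Fock space, so $X$ is an atomic operator. It commutes with all $O_a$, and its equation of motion reduces to $[H,X]=\nu X$.

It follows that $X^\dagger X$ commutes with $H$ and all $O_a$, and is a scalar by hypothesis. So $X$ is invertible and $X^{-1}HX=H+\nu$. Taking the trace gives $\nu=0$, and $X$ is itself a scalar.

### 4. Convergence

In the cyclic representation of $\varphi_*$, with vector $\Omega_*$, a unitary group implements $\alpha_t$. Weak limit points of the time averages of $e^{-i\nu t}\alpha_t(A)$ are eigenoperators. By the mean ergodic theorem and the previous step, $\Omega_*$ is the only eigenvector of this group.

Wiener's theorem then gives, for every vector $\Phi$ and every $A\in\mathfrak M$,

$$
\frac1t\int_0^tds\,\big|\langle\Phi,\alpha_s(A)\Omega_*\rangle-\langle\Phi,\Omega_*\rangle\,\varphi_*(A)\big|\to0.
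$$

Since $\varphi_*$ is faithful, every normal state is a norm limit of states $A\mapsto\langle R^\dagger R\,\Omega_*,A\Omega_*\rangle$, with $R$ in the commutant of $\mathfrak M$. This includes the initial state $\rho_0\otimes|\Omega\rangle\langle\Omega|$. Letting $A$ run over a basis of atomic operators proves Eq. (10).
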